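\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\lk{\mathrm{lk}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\xb{\mathbf{x}}
\def\sm{\setminus}

\begin{document}

\title[Obstructions to shellability]{Wachs' conjecture on obstructions to shellability fails in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An obstruction to shellability is a nonshellable simplicial complex whose proper induced subcomplexes are all shellable. Wachs conjectured that there are finitely many obstructions in each dimension. We show that there are infinitely many in dimension five, and hence in every dimension $d\geq 5$. Our obstructions are partitionable and sequentially Cohen--Macaulay over all fields, so the hereditary versions of these two properties do not imply shellability. In contrast, it is proved that a $d$-dimensional obstruction to sequential Cohen--Macaulayness has at most $(d+1)^2$ vertices. Thus the homological analogue of the conjecture holds in all dimensions.
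\end{abstract}
\maketitle

\section*{Introduction}

Shellability is one of the main combinatorial tools for proving that a Stanley--Reisner ring is Cohen--Macaulay or, in the nonpure setting of Bj\"orner and Wachs \cite{BW1}, sequentially Cohen--Macaulay. Under Alexander duality it corresponds to having linear quotients. Since a shelling orders all the facets, it is natural to ask whether its absence can be detected on a few vertices. Billera and Myers \cite{BM} showed that this is so for posets: every nonshellable poset contains two disjoint $2$-element chains as an induced subposet. Starting from this result, Wachs \cite{Wa1} defined an \emph{obstruction to shellability} to be a nonshellable complex whose proper induced subcomplexes are shellable. She asked whether the number of obstructions of a given dimension is finite, and later conjectured that it is \cite[Conjecture~3.1.15]{Wa2}.

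Wachs proved the conjecture in dimensions at most two, where an obstruction has at most seven vertices. Hachimori and Kashiwabara \cite{HK} listed these obstructions, and Woodroofe \cite{Wo} determined the obstructions which are flag complexes. In both classes the obstructions to shellability, to partitionability and to sequential Cohen--Macaulayness coincide \cite{HK}. Whether the three properties differ when they are required of all induced subcomplexes is discussed further in \cite{Ha}.

\medskip
In this paper we show that the conjecture fails in every dimension $d\geq5$. Our construction has a parallel in the work of Bigdeli and Yazdan Pour on simplicial subclutters \cite{BY}. They pass from a square-free monomial ideal to a larger one by adding one generator at a time, each colon ideal being generated by variables \cite[Section~2]{BY}. They also show that such a passage can be impossible although homology does not forbid it, because a contractible complex without free faces offers no first step \cite[Section~4]{BY}. We build two nested complexes with no first step from the smaller to the larger, in such a way that the difficulty disappears on every small set of vertices. To force a shelling to pass through the smaller complex, we give its facets a higher dimension. This device appears in an example of Hachimori and Kashiwabara \cite[Section~2]{HK}. We also add a full skeleton, as in Stanley's example \cite[Proposition~1]{Wa1}.

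Section~\ref{prelim} contains the preliminaries. In Section~\ref{construction} we construct, for every $n\geq 3$, a five-dimensional complex $\Delta$ which is not shellable (Proposition~\ref{nonshellable}). In Section~\ref{induced} we prove that its induced subcomplexes on fewer than $n$ vertices are shellable, and we deduce the main result, Theorem~\ref{main}. Dimensions three and four are not decided by our arguments.

\medskip
In the last section, Section~\ref{versus}, we show that homology behaves in the opposite way: a $d$-dimensional obstruction to sequential Cohen--Macaulayness has at most $(d+1)^2$ vertices (Theorem~\ref{scm}). We conclude that, from dimension five on, there are infinitely many obstructions to shellability which obstruct neither partitionability nor sequential Cohen--Macaulayness (Corollary~\ref{three}). We close with a translation to monomial ideals.

\section{Preliminaries}\label{prelim}

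\subsection{Simplicial complexes}
A \emph{complex} is a finite family of sets closed under taking subsets. We allow the \emph{void} complex, which has no faces, and regard it as shellable. We write $\Delta_W=\{F\in\Delta\colon F\subseteq W\}$ for the induced subcomplex on $W$, and
$$\lk_\Delta(T)=\{F\colon\ F\cap T=\varnothing,\ F\cup T\in\Delta\}$$
for the link of $T$. The link is void if $T\notin\Delta$. The join is denoted by $*$. A set of vertices which occurs as a factor of a join is regarded as a $0$-dimensional complex. The \emph{ridges} of a set $F$ are the sets $F\sm\{v\}$ with $v\in F$, and $[R,F]=\{G\colon R\subseteq G\subseteq F\}$.

A complex is \emph{partitionable} if it is a disjoint union of intervals $[R,F]$ in which each $F$ is a facet. Let $\K$ be a field or $\Z$. A pure complex is \emph{Cohen--Macaulay} over $\K$ if the reduced homology of the link of each face vanishes below the dimension of that link. A complex is \emph{sequentially Cohen--Macaulay} if, for each $k$, the subcomplex generated by its $k$-element faces is Cohen--Macaulay (see \cite{Du}). An \emph{obstruction} to a property is a complex which lacks the property while all its proper induced subcomplexes have it.

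\subsection{Attaching one set at a time}
A set $F\notin\Gamma$ is \emph{attachable} to a complex $\Gamma$ if the subsets of $F$ which are not in $\Gamma$ form an interval $[R,F]$. Equivalently,
\begin{equation}\label{step}
R\notin\Gamma\qquad\text{and}\qquad F\sm\{v\}\in\Gamma\ \text{ for all } v\in R.
\end{equation}
This is the Alexander dual form of the step used in \cite{BY}. Indeed, if $V$ is the ground set and $\xb_G=\prod_{v\in G}x_v$, it says that $(\xb_{V\sm G}\colon G\in\Gamma):\xb_{V\sm F}=(x_v\colon v\in R)$.

We say that a list of sets \emph{can be attached} to $\Gamma$ if each member either is already a face of, or is attachable to, the complex generated by $\Gamma$ and the earlier members. A complex is \emph{shellable} if its facets, in some order, can be attached to the void complex.

We use the following standard facts. A shellable complex has a shelling in which the sizes of the facets do not increase \cite[Lemma~2.6]{BW1}, and all its links are shellable \cite[Proposition~10.14]{BW2}. A connected graph has a shelling starting with any given edge. Shellings of two complexes give, lexicographically, a shelling of their join. Matroid complexes, and in particular skeleta of simplices, are shellable \cite{PB}.

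\begin{lem}\label{attach}
Let $\Gamma$ be a complex.
\begin{itemize}
\item[\rm(a)] A set $F\notin\Gamma$ is attachable if at most one of its ridges is missing from $\Gamma$. It is also attachable if $\{v\}\notin\Gamma$ and $F\sm\{v\}\in\Gamma$ for some $v\in F$.
\item[\rm(b)] Let $G_1,\ldots,G_r$ be sets disjoint from $T$ which can be attached to $\lk_\Gamma(T)$. Suppose that $(T\sm\{t\})\cup G_j\in\Gamma$ for all $t\in T$ and all $j$. Then $T\cup G_1,\ldots,T\cup G_r$ can be attached to $\Gamma$, and every new face contains $T$.
\end{itemize}
\end{lem}

\begin{proof}
(a) In (\ref{step}) let $R$ be the missing ridge, or $F$ if no ridge is missing. For the second statement let $R=\{v\}$.

(b) If $G_j$ adds the interval $[R_j,G_j]$ to the link, then (\ref{step}) holds for $T\cup G_j$ with $R=T\cup R_j$.
\end{proof}

The next lemma will take care of the facets of smallest dimension.

\begin{lem}\label{apex}
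Let $\Gamma$ be a complex whose vertices lie in $W$, and let $z$ be a vertex whose link is connected and contains an edge. Suppose that
\begin{equation}\label{cone}
e\cup\{z\}\in\Gamma\qquad\text{for all } e\in\Gamma \text{ with } |e|\leq 2.
\end{equation}
Then the $4$-subsets of $W$, in a suitable order, can be attached to $\Gamma$.
\end{lem}

\begin{proof}
If $v\in W$ is not yet a vertex, attach $e\cup\{z,v\}$, where $e$ is an edge of the link of $z$. If $u$ and $v$ are nonadjacent vertices of this link with a common neighbor $w$, then $\{u,v\}$ is not a face, by (\ref{cone}). So $\{z,u,v,w\}$ is attachable with $R=\{u,v\}$. Both operations preserve the hypotheses, and they can be repeated until every $3$-subset of $W$ containing $z$ is a face. By Lemma~\ref{attach}(a) we may then attach all the $4$-subsets containing $z$, and after them all the others.
\end{proof}

\section{A nonshellable complex of dimension five}\label{construction}

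Throughout this section and the next, $n\geq3$ is a fixed integer.

\subsection{Twin pairs and ordinary pairs}
Let $A$ and $B$ be two disjoint copies of the set
$$\Z_7\times\Z_{17}\times\Z_n\times\{0,1\}.$$
We call them the two \emph{sides}, and write their elements as $(\alpha,w,x,\varepsilon)$. By a \emph{pair} we always mean a $2$-subset of $A$ or a $2$-subset of $B$. A pair is a \emph{twin pair} if its elements differ only in the coordinate $\varepsilon$, and it is \emph{ordinary} otherwise. Thus each side is partitioned into twin pairs, indexed by the triples $(\alpha,w,x)$.

Every element of $\Z_7$ is a difference of two elements of $\{1,2,4\}$. So for all $\alpha,\alpha'\in\Z_7$ we can choose $\beta(\alpha,\alpha')=\beta(\alpha',\alpha)\in\Z_7$ with
$$\beta(\alpha,\alpha')-\alpha\in\{1,2,4\}\qquad\text{and}\qquad\beta(\alpha,\alpha')-\alpha'\in\{1,2,4\}.$$
Fix also an injective map $p\colon\Z_7\times\{0,1\}\to\Z_{17}$. For an ordinary pair $T=\{(\alpha,w,x,\varepsilon),(\alpha',w',x',\varepsilon')\}$, let $H(T)$ be the twin pair on the opposite side with index
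\begin{equation}\label{index}
\big(\beta(\alpha,\alpha'),\ \ w+w'+p(\alpha,\varepsilon)\,p(\alpha',\varepsilon'),\ \ x+x'+\varepsilon+\varepsilon'\big).
\end{equation}
For a twin pair $T$ put $H(T)=\varnothing$. For every pair $T$, let $Y(T)$ be the set of those elements of the opposite side which are not in $H(T)$. Only the following properties of this assignment will be needed.

\begin{lem}\label{pairs}
The map $T\mapsto H(T)$ has the following properties.
\begin{itemize}
\item[\rm(a)] If $T$ and $S$ are pairs and $S\cap H(T)\neq\varnothing$, then $T\subseteq Y(S)$.
\item[\rm(b)] For each twin pair $H$, the graph formed by the pairs $T$ with $H(T)=H$ contains no $4$-cycle.
\item[\rm(c)] Let $U$ be a union of twin pairs, at least two on each side, such that $H(T)\subseteq U$ for all pairs $T\subseteq U$. Then $|U|\geq n$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that $h\in S\cap H(T)$ and $t\in T\cap H(S)$. The difference of the first coordinates of $h$ and $t$ then lies both in $\{1,2,4\}$ and in $-\{1,2,4\}=\{3,5,6\}$, which is impossible.

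(b) Let $u_1,\ldots,u_4$ be the consecutive vertices of a $4$-cycle, with $u_i=(\alpha_i,w_i,x_i,\varepsilon_i)$ and $p_i=p(\alpha_i,\varepsilon_i)$. The alternating sum of the second coordinates of (\ref{index}) over the four edges gives $(p_1-p_3)(p_2-p_4)=0$ in the field $\Z_{17}$. We may assume that $p_1=p_3$, so that $\alpha_1=\alpha_3$ and $\varepsilon_1=\varepsilon_3$. Comparing (\ref{index}) for $\{u_1,u_2\}$ and $\{u_3,u_2\}$ we get $w_1=w_3$ and $x_1=x_3$. Hence $u_1=u_3$, a contradiction.

(c) Let $X_A,X_B\subseteq\Z_n$ be the sets of third coordinates occurring in $U\cap A$ and $U\cap B$. Fix a twin pair in $U\cap A$, with third coordinate $x_0$, and let $X$ be the set of third coordinates of the other twin pairs in $U\cap A$. Then $X\neq\varnothing$ and $|X|\geq|X_A|-1$. By (\ref{index}) we have $X_B\supseteq x_0+X+\{0,1,2\}$. Adding $\{0,1\}$ enlarges every nonempty proper subset of $\Z_n$, so $|X_B|\geq\min\{n,|X_A|+1\}$. By symmetry $|X_A|\geq\min\{n,|X_B|+1\}$. It follows that $|X_A|=|X_B|=n$.
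\end{proof}

\subsection{The complex}
For each ordinary pair $T$ take a set $\pi_T$ of two new vertices. Let $O$ be the disjoint union of these sets, and put $V=A\cup B\cup O$. For a twin pair $H$, let $O_H$ be the union of all $\pi_T$ with $H(T)=H$.

A $2$-subset of $O$ is \emph{plain} if it is not one of the sets $\pi_T$. A $3$-subset $\omega$ of $O$ \emph{belongs to} $H$ if $|\omega\cap O_H|\geq2$. Note that $\omega$ belongs to at most one twin pair, and that it belongs to $H(T)$ if it contains $\pi_T$.

\begin{defn}\label{complex}
Let $\Delta$ be the complex generated by all $4$-subsets of $V$, by the $6$-sets
\begin{itemize}
\item[(I)] $\{a,b\}\cup\omega$, where $a\in A$, $b\in B$ and $\omega$ is a $4$-subset of $O$;
\item[(II)] $H\cup\{y\}\cup\omega$, where $H$ is a twin pair, $y\in Y(H)$ and $\omega$ belongs to $H$;
\item[(III)] $Q_T=T\cup H(T)\cup\pi_T$, where $T$ is an ordinary pair;
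\end{itemize}
and by the $5$-sets
\begin{itemize}
\item[(IV)] $T\cup\{y\}\cup\omega$, where $T$ is a pair, $y\in Y(T)$ and $\omega$ is plain;
\item[(V)] $T\cup S\cup\{o\}$, where $T$ and $S$ are pairs on opposite sides and $o\in O$.
\end{itemize}
\end{defn}

\begin{rem}\label{faces}
By listing the ridges of the $6$-sets, we see that the $5$-element faces of $\Delta$ are the sets of types (IV) and (V) together with the following:
\begin{itemize}
\item $\{u\}\cup\omega$, where $u\in A\cup B$ and $\omega$ is a $4$-subset of $O$;
\item $\{a,b\}\cup\omega$, where $a\in A$, $b\in B$ and $\omega$ is a $3$-subset of $O$;
\item $H\cup\omega$, where $\omega$ belongs to the twin pair $H$;
\item $H(T)\cup\{y\}\cup\pi_T$ and $T\cup\{h\}\cup\pi_T$, where $T$ is ordinary, $y$ is on the side of $T$, and $h\in H(T)$.
\end{itemize}
\end{rem}

\begin{prop}\label{nonshellable}
The complex $\Delta$ is not shellable.
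\end{prop}

\begin{proof}
Call a triple \emph{critical} if it has the form $T\cup\{y\}$ with $T$ ordinary and $y\in Y(T)$. The only $6$-element face containing an ordinary pair $T$ is $Q_T$. So no $6$-element face contains a critical triple, while some $5$-element faces do.

Suppose that $\Delta$ is shellable, and take a shelling in which the sizes of the facets do not increase. Let $F$ be the first facet containing a critical triple, say $T\cup\{y\}$, and let $\Gamma$ be the complex generated by the earlier facets. Then $F$ is of type (IV) or (V). The complex $\Gamma$ contains all the sets of type (III), hence all ordinary pairs, and it contains no critical triple. Since $F$ is attachable, the intersection of two subsets of $F$ which are not in $\Gamma$ is not in $\Gamma$. We find two such subsets whose intersection is an ordinary pair, which is a contradiction.

Let $F=T\cup\{y\}\cup\omega$ be of type (IV). Every face with at least five elements which contains $T\cup\omega$ is of type (IV) and contains a critical triple. So we may take $T\cup\omega$ and $T\cup\{y\}$.

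Let $F=T\cup S\cup\{o\}$ be of type (V), with $S=\{y,h\}$. If $h\in Y(T)$, take the critical triples $T\cup\{y\}$ and $T\cup\{h\}$. If $h\in H(T)$, then $S$ is ordinary, and $T\subseteq Y(S)$ by Lemma~\ref{pairs}(a). In this case take the two critical triples $S\cup\{t\}$ with $t\in T$.
\end{proof}

\section{Induced subcomplexes and Wachs' conjecture}\label{induced}

In this section we fix $W\subseteq V$ and put
$$A'=A\cap W,\qquad B'=B\cap W,\qquad O'=O\cap W,\qquad Y'(T)=Y(T)\cap W.$$
All the sets which we attach are understood to be contained in $W$. Let $\Sigma$ be the complex generated by the faces of $\Delta_W$ with at least five elements. If $\Sigma$ is void, then $\Delta_W$ is a skeleton of a simplex and hence shellable. Otherwise we attach the $6$-element faces of $\Delta_W$, then its $5$-element faces, which yields $\Sigma$, and finally the $4$-subsets of $W$. In such an order every set which is not already a face is a facet of $\Delta_W$, so the result is a shelling.

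\subsection{Degenerate vertex sets}
We first deal with the sets $W$ which miss a side or contain at most two elements of $O$.

\begin{lem}\label{triples}
The complex $E$ generated by the triples $T\cup\{y\}$, where $T\subseteq W$ is a pair and $y\in Y'(T)$, is shellable.
\end{lem}

\begin{proof}
By symmetry we may assume that $|A'|\geq|B'|\geq1$. Suppose that $B'=\{b\}$, and let $H$ be the twin pair containing $b$. Then $E$ is void, or it is the cone over the graph formed by the pairs $T\subseteq A'$ with $H(T)\neq H$. If two edges lay in different components of this graph, the four pairs joining them would contradict Lemma~\ref{pairs}(b). So the graph is connected and $E$ is shellable. If $|A'|=|B'|=2$, then $E$ has at most four vertices and any order is a shelling.

Now let $|A'|\geq3$ and $|B'|\geq2$, and fix $b_1\in B'$. For each $b\in B'\sm\{b_1\}$ in turn, put $S=\{b_1,b\}$ and choose $a_0\in Y'(S)$. First attach the triples $S\cup\{a\}$ with $a\in Y'(S)$. Then, for each $a\in H(S)\cap W$, attach $\{a_0,a,b_1\}$ and $\{a_0,a,b\}$, in this order. These two triples are in $E$ by Lemma~\ref{pairs}(a), since the pair $\{a_0,a\}$ meets $H(S)$.

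After the first round, all edges from $b_1$ to $A'$ are present. Thus each triple except the very first either consists of a present edge and a new vertex, or has at most one missing edge. So Lemma~\ref{attach}(a) applies. After the last round, all edges between $A'$ and $B'$ are present, and each remaining triple of $E$ has at most one missing edge.
\end{proof}

\begin{prop}\label{degenerate}
If $A'=\varnothing$, or $B'=\varnothing$, or $|O'|\leq2$, then $\Delta_W$ is shellable.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ is not void. Then $O'\neq\varnothing$, and we fix $z\in O'$. In a shellable complex whose facets have at least four elements, the link of a vertex is connected and contains an edge. By Lemma~\ref{apex} it is therefore enough to shell $\Sigma$ and to obtain (\ref{cone}), if necessary by attaching some $4$-sets.

\medskip
Suppose first that $W$ misses a side, say $A'=\varnothing$. By Remark~\ref{faces}, the facets of $\Sigma$ are the sets $\{b\}\cup\omega$ with $|\omega|=4$ and the sets $H\cup\omega$ with $\omega$ belonging to $H$. If $|O'|\leq3$, then $\Sigma$ is a simplex containing $z$. Let $|O'|\geq4$. The facets of the first kind generate a join of two shellable complexes. For a twin pair $H$ with $|O'\cap O_H|\geq 2$, the $3$-subsets of $O'$ belonging to $H$ generate
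\begin{equation}\label{matroid}
M_H=\{\omega\subseteq O'\colon\ |\omega|\leq3,\ |\omega\sm O_H|\leq1\},
\end{equation}
which is a matroid complex with vertex set $O'$. So the facets of the second kind can be attached by Lemma~\ref{attach}(b), one twin pair at a time. Condition (\ref{cone}) holds, since $z$ is a vertex of each $M_H$.

\medskip
Now suppose that $W$ meets both sides and $|O'|\leq2$. Let $K$ be the complex generated by the sets $T\cup S$, where $T\subseteq A'$ and $S\subseteq B'$ are pairs. It is void or the join of two complete graphs. The faces of type (V) generate the shellable complex $K*O'$. If $|O'|=1$, then this cone is $\Sigma$ and we are done.

Let $|O'|=2$. The other faces with at least five elements contain $O'$. Let $L=\lk_\Sigma(O')$. By Remark~\ref{faces} there are three possibilities.
\begin{itemize}
\item[(i)] $O'$ is plain. Then $L=E$ is shellable by Lemma~\ref{triples}.
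\item[(ii)] $O'=\pi_T$ and $Q_T\not\subseteq W$. Then $L$ has at most one facet, or it is generated by triples containing $H(T)$. Again $L$ is shellable.
\item[(iii)] $O'=\pi_T$ and $Q_T\subseteq W$. Then $L$ is obtained from the simplex on $T\cup H(T)$ by attaching triples $H(T)\cup\{y\}$, each with a new vertex $y$.
\end{itemize}
Consider (i) and (ii). If $K$ is void, then $\Sigma$ is the join of $L$ with an edge. Otherwise $L\subseteq K$, so we may shell $K*O'$ and then apply Lemma~\ref{attach}(b) to the link of $O'$.

In case (iii), begin with $Q_T$, which is the only $6$-element face. Take a shelling of $K*O'$ which starts with its two facets contained in $Q_T$. These two facets generate all the faces of $Q_T$ not containing $O'$, so the rest of this shelling can be attached after $Q_T$. Then apply Lemma~\ref{attach}(b) to the link of $O'$, as before.

It remains to obtain (\ref{cone}). If $K$ is void, then $\Sigma$ is a cone with apex $z$. Otherwise any two elements of $A'\cup B'$ form an edge of $K$, and (\ref{cone}) holds as soon as $\{u\}\cup O'$ is a face for all $u\in A'\cup B'$. If $L$ is void, first attach one set $\{a,b\}\cup O'$, with $R=O'$. In any case some $\{u_0\}\cup O'$ is now a face. Each of the sets $\{u_0,u\}\cup O'$ has at most one missing ridge, and we attach them all.
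\end{proof}

\subsection{Locked pairs}
The proof of Proposition~\ref{nonshellable} shows that, once $Q_T$ is present, the link of $T$ has to wait for the link of a pair on the other side. The following definition records this dependence.

\begin{defn}
An ordinary pair $T$ is \emph{locked} in $W$ if $Q_T\subseteq W$ and $Y'(T)\neq\varnothing$. A \emph{key} of a locked pair $T$ is a pair $\{h,y\}$ with $h\in H(T)$ and $y\in Y'(T)$. We call $W$ \emph{admissible} if its locked pairs can be ordered so that each of them has a key which either is not locked or comes earlier.
\end{defn}

Note that a key $S$ of $T$ is an ordinary pair contained in $W$, and that $T\subseteq Y'(S)$ by Lemma~\ref{pairs}(a).

\begin{lem}\label{small}
If $|W|<n$, then $W$ is admissible.
\end{lem}

\begin{proof}
Build the order greedily. If the process stops too early, the remaining locked pairs form a nonempty family $\mathcal Z$ which contains all keys of its members. In particular $\mathcal Z$ has members on both sides. Let $U\subseteq W$ be the union of the twin pairs $H(T)$ with $T\in\mathcal Z$. An ordinary pair $S\subseteq U$ has exactly one element in $H(T)$ for some $T\in\mathcal Z$, so it is a key of $T$. Hence $S\in\mathcal Z$ and $H(S)\subseteq U$.

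Let $T\in\mathcal Z$, let $S$ be a key of $T$, and let $T'$ be a key of $S$. Then $S$ meets $H(T)$, while $S\subseteq Y(T')$. So $H(T)$ and $H(T')$ are different twin pairs on the side of $S$. Thus $U$ contains at least two twin pairs on each side, and Lemma~\ref{pairs}(c) gives $|W|\geq n$.
\end{proof}

\begin{prop}\label{admissible}
If $W$ is admissible, then $\Delta_W$ is shellable.
\end{prop}

\begin{proof}
By Proposition~\ref{degenerate} we may assume that $W$ meets both sides and $|O'|\geq3$. Call a subset of $W$ \emph{basic} if it contains no pair and at most three elements of $O$.

\medskip\noindent
\emph{Step 1: the $6$-element faces and the basic sets.} Let $|O'|\geq4$. The faces of type (I) generate a join of three shellable complexes, which contains all basic sets. Let $H\subseteq W$ be a twin pair with $|O'\cap O_H|\geq2$. By Lemma~\ref{attach}(b) we can attach the faces of type (II) containing $H$, along a shelling of $Y'(H)*M_H$, where $M_H$ is as in (\ref{matroid}). Having done this for every such $H$, we attach each $Q_T\subseteq W$ with $R=T$. This is possible because, for $t\in T$, the ridge $Q_T\sm\{t\}$ lies in a face of type (II).

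Let $|O'|=3$. Suppose that $O'$ belongs to a twin pair $H\subseteq W$, say $H\subseteq B$. Attach the sets $H\cup\{a\}\cup O'$ with $a\in A'$. There is at most one $Q_T\subseteq W$, and it has $H(T)=H$. We attach it with $R=T$. Then, for each $b\in B'\sm H$, attach the sets $\{a,b\}\cup O'$, with $R=\{b\}$ for the first $a\in A'$ and $R=\{a,b\}$ for the others. If $O'$ belongs to no twin pair in $W$, then there are no $6$-element faces, and we shell the join generated by the sets $\{a,b\}\cup O'$.

In all cases we have now obtained the $6$-element faces, the basic sets, and the $5$-element faces with at least three elements in $O$. For a pair $T\subseteq W$, exactly one of the following holds:
\begin{itemize}
\item the link of $T$ is void;
\item $T$ is a twin pair and its link contains $Y'(T)*O'$;
\item $T$ is ordinary, $Q_T\subseteq W$, and its link is the simplex on $H(T)\cup\pi_T$.
\end{itemize}

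\medskip\noindent
\emph{Step 2: the sets $T\cup\{y,o\}$ with $y\in Y'(T)$ and $o\in O'$.} We obtain these sets for every pair $T\subseteq W$. Let $G$ be the graph of plain $2$-subsets of $O'$. It is a complete graph minus a matching, on at least three vertices, so it is connected.

First treat the pairs $T$ with void link and $Y'(T)\neq\varnothing$. By Lemma~\ref{attach}(b), the faces of type (IV) containing $T$ can be attached along a shelling of $Y'(T)*G$, since the ridges required there are basic. These faces contain no pair other than $T$.

Only the locked pairs are left, and we treat them in an order given by admissibility. Let $T$ be locked, and let $S=\{h,y\}$ be a key which is not locked or comes earlier. Since $Y'(S)\supseteq T$, the pair $S$ has already been treated, and so
\begin{equation}\label{key}
S\cup\{t,o\}\ \text{ is present for all } t\in T \text{ and } o\in O'.
\end{equation}
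Write $\pi_T=\{o_1,o_2\}$. To the link of $T$, which is the simplex on $H(T)\cup\pi_T$, we can attach the following triples in order:
\begin{itemize}
\item[(1)] $\{h,y,o_1\}$, with the new vertex $y$, and then $\{h,y,o_2\}$, with the single missing edge $\{y,o_2\}$;
\item[(2)] $\{h,y,o\}$ for $o\in O'\sm\pi_T$, each with the new vertex $o$;
\item[(3)] $\{y\}\cup\omega$ for the edges $\omega$ of $G$, each with the single missing edge $\omega$;
\item[(4)] for each $y'\in Y'(T)\sm\{y\}$, the triples $\{y'\}\cup\omega$ along a shelling of $G$, by Lemma~\ref{attach}(b) applied to the new vertex $y'$.
\end{itemize}
By Lemma~\ref{attach}(b), the unions of these triples with $T$ can be attached. Indeed, the required ridges are given by (\ref{key}) in (1) and (2), and they are basic in (3) and (4). The attached sets are of types (V) and (IV). They contain no pairs other than $T$ and $S$, so the links of the locked pairs not yet treated are unchanged.

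\medskip\noindent
\emph{Step 3: the sets $T\cup\{h,o\}$ with $h\in H(T)\cap W$ and $o\in O'$.} Let $T\subseteq W$ be an ordinary pair and $h\in H(T)\cap W$. If $S\subseteq W$ is any pair containing $h$, then $T\subseteq Y'(S)$ by Lemma~\ref{pairs}(a), so (\ref{key}) holds by Step~2. By Lemma~\ref{attach}(b), we can therefore attach the faces $T\cup S\cup\{o\}$, $o\in O'$, provided that the triples $S\cup\{o\}$ can be attached to the current link of $T$.

Suppose that $Y'(T)\neq\varnothing$, and take $S=\{h,y\}$ with $y\in Y'(T)$. The link contains all the edges $\{y,o\}$. If $h$ is not a vertex of the link, we may start with any $o$. If it is, then the link contains an edge $\{h,o\}$, because every set attached so far meets $O$, and we start with this $o$. After the first triple, each of the others has at most one missing edge.

Suppose that $Y'(T)=\varnothing$. Every auxiliary pair $S$ used in Steps~2 and~3 has $Y'(S)\neq\varnothing$, so the link of $T$ is still as it was after Step~1. If $H(T)\subseteq W$, take $S=H(T)$. The link is void or a simplex containing $S$, so the triples $S\cup\{o\}$ can be attached.

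If $Y'(T)=\varnothing$ and $H(T)\not\subseteq W$, then $h$ is the only element of $W$ on its side, and we call $T$ \emph{exceptional}. In this case $W$ contains no face of type (V), and the only possible $5$-element face containing $T$ is $T\cup\{h\}\cup\pi_T$. If this set lies in $W$, we attach it with $R=T$, and we do nothing else for $T$ in this step.

\medskip\noindent
\emph{Step 4: the remaining faces.} By Remark~\ref{faces}, a $5$-element face which is still missing has the form $T\cup S\cup\{o\}$, or the form $T\cup\{u\}\cup\omega$ with $\omega\subseteq O'$, $|\omega|=2$ and $u$ on the side opposite to $T$. It contains no exceptional pair. By Steps 1--3 all its ridges are present, except possibly $T\cup S$ in the first case and $T\cup\omega$ in the second. So Lemma~\ref{attach}(a) allows us to attach these faces in any order, and we obtain $\Sigma$.

Fix $z\in O'$. For every exceptional pair $T\in\Sigma$ attach $T\cup\{h,z\}$, whose only possible missing ridge is $T\cup\{z\}$. Now (\ref{cone}) holds. Indeed, it has been arranged when $e$ is a pair, and otherwise $e\cup\{z\}$ is basic. The basic sets also show that the link of $z$ is connected and contains an edge. Lemma~\ref{apex} completes the shelling.
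\end{proof}

We can now prove the main theorem of the paper.

\begin{thm}\label{main}
For every $d\geq5$ there are $d$-dimensional obstructions to shellability with arbitrarily many vertices. In particular, Wachs' conjecture is false in each of these dimensions.
\end{thm}

\begin{proof}
By Proposition~\ref{nonshellable} there is an inclusion-minimal set $W\subseteq V$ such that $\Gamma=\Delta_W$ is not shellable. Then $\Gamma$ is an obstruction. By Proposition~\ref{admissible} the set $W$ is not admissible, so $|W|\geq n$ by Lemma~\ref{small}. Moreover $W$ has a locked pair $T$, so $Q_T\in\Gamma$ and $\dim\Gamma=5$. Since $n$ is arbitrary, this settles the case $d=5$.

Let $d\geq6$ and $n\geq d+1$. Take a new vertex $c$ and put
\begin{equation}\label{lift}
\Gamma'=(\{c\}*\Gamma)\cup\{F\subseteq W\colon\ |F|\leq d+1\}.
\end{equation}
This complex has dimension $d$. It is not shellable, because the link of $c$ is $\Gamma$. Its induced subcomplexes without $c$ are skeleta of simplices.

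Consider the induced subcomplex on $U\cup\{c\}$, where $U\subsetneq W$. If $U\in\Gamma$, it is a simplex. Otherwise the link of $c$ is the shellable complex $\Gamma_U$, and the deletion of $c$ is generated by the subsets of $U$ of size $\min\{|U|,d+1\}$. None of these subsets is in $\Gamma_U$. By \cite[Lemma~6]{Wa1}, a complex is shellable if the link and the deletion of some vertex are shellable and have no common facet. Hence $\Gamma'$ is an obstruction.
\end{proof}

\section{Shellability vs. sequential Cohen--Macaulayness}\label{versus}

In dimensions at most two, every obstruction to shellability is an obstruction to sequential Cohen--Macaulayness \cite{HK}. The following theorem shows that obstructions of the latter kind are small in every dimension. Its proof combines the nerve theorem with the usual acyclic carrier argument (see \cite[Section~10]{Bj}).

\begin{thm}\label{scm}
Let $\K$ be a field or $\Z$, and let $\Gamma$ be a complex of dimension $d$. If $\Gamma_W$ is sequentially Cohen--Macaulay over $\K$ whenever $W$ is a union of at most $d+1$ faces, then so is $\Gamma$. In particular, a $d$-dimensional obstruction to sequential Cohen--Macaulayness has at most $(d+1)^2$ vertices.
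\end{thm}

\begin{proof}
Let $k\leq d+1$, let $\sigma$ be a subset of a $k$-element face, and let $\mathcal F$ be the family of all $k$-element faces containing $\sigma$. Let $L$ be the complex generated by the sets $F\sm\sigma$ with $F\in\mathcal F$. We have to show that $\widetilde H_i(L;\K)=0$ for $0\leq i\leq k-|\sigma|-2$. Fix such an $i$.

Let $N$ be the complex on $\mathcal F$ whose nonempty faces are the subfamilies with intersection strictly larger than $\sigma$. By the nerve theorem, $N$ is homotopy equivalent to $L$. For a nonempty $\mathcal S\subseteq\mathcal F$, let $W(\mathcal S)$ be the union of its members, and let $N(\mathcal S)$ be the subcomplex of $N$ induced on $\{F\in\mathcal F\colon F\subseteq W(\mathcal S)\}$. Again by the nerve theorem, $N(\mathcal S)$ is homotopy equivalent to the link of $\sigma$ in the complex generated by the $k$-element faces of $\Gamma_{W(\mathcal S)}$. Since $i+2\leq d+1$, the hypothesis gives
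\begin{equation}\label{acyclic}
\widetilde H_j(N(\mathcal S);\K)=0\qquad\text{for } j\leq i \text{ and } 1\leq|\mathcal S|\leq i+2.
\end{equation}

We define a chain map $\varphi$ from the augmented chain complex of the $(i+1)$-skeleton of the full simplex on $\mathcal F$ to that of $N$, such that $\varphi(\mathcal S)$ is supported on $N(\mathcal S)$. If $\mathcal S\in N$, put $\varphi(\mathcal S)=\mathcal S$. This covers all $\mathcal S$ with $|\mathcal S|\leq1$. For $\mathcal S\notin N$ we proceed by induction on $|\mathcal S|$. The chain $\varphi(\partial\mathcal S)$ is a cycle of dimension $|\mathcal S|-2\leq i$ in $N(\mathcal S)$. By (\ref{acyclic}) it is the boundary of a chain in $N(\mathcal S)$, and we let $\varphi(\mathcal S)$ be this chain.

Now an $i$-cycle $\zeta$ of $N$ is the boundary of a chain $\eta$ of the full simplex. Therefore $\zeta=\varphi(\zeta)=\partial\varphi(\eta)$ is a boundary in $N$, as required.
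\end{proof}

Partitionability does not detect the obstructions of Theorem~\ref{main} either.

\begin{prop}\label{partition}
Every induced subcomplex of the complex $\Delta$ of Definition~\ref{complex} is partitionable.
\end{prop}

\begin{proof}
By Proposition~\ref{degenerate} we may assume that $W$ meets both sides and $|O'|\geq3$. We follow the proof of Proposition~\ref{admissible}, in which admissibility was used only to treat the locked pairs in Step~2. Let $\Gamma$ be the complex reached just before they are treated.

For each locked pair $T$ choose an arbitrary key $S_T$. The triples (1)--(4) can still be attached to $\lk_\Gamma(T)$. Let $\mathcal P_T$ be the family of all sets $T\cup F$, where $F$ is a face added to this link. Then $\mathcal P_T$ is disjoint from $\Gamma$, and it is a disjoint union of intervals whose maximal elements are facets of $\Delta_W$. If $\mathcal P_T$ and $\mathcal P_{T'}$ had a common member, with $T\neq T'$, then $T'=S_T$ and $T=S_{T'}$. This would contradict Lemma~\ref{pairs}(a).

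Let $\Gamma^+$ be the union of $\Gamma$ and all the families $\mathcal P_T$. We claim that $\Gamma^+$ is a complex. Let $\tau$ be a subset of a member of $\mathcal P_T$. If $T\subseteq\tau$, then $\tau\in\Gamma\cup\mathcal P_T$. If $\tau$ contains no pair, it is basic. Otherwise $S_T\subseteq\tau\subseteq S_T\cup\{t,o\}$ for some $t\in T\subseteq Y'(S_T)$ and $o\in O'$. Then $\tau\in\Gamma$ if $S_T$ is not locked, and $\tau\in\Gamma\cup\mathcal P_{S_T}$ if it is.

The complex $\Gamma^+$ contains all the sets required in Step~2. Steps~3 and~4 apply to it without change, and they supply the remaining intervals.
\end{proof}

\begin{cor}\label{three}
For every $d\geq5$ there are infinitely many $d$-dimensional obstructions to shellability all of whose induced subcomplexes, including the complex itself, are partitionable and sequentially Cohen--Macaulay over $\Z$ and over all fields.
\end{cor}

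\begin{proof}
Take the obstructions constructed in the proof of Theorem~\ref{main}, with $n>(d+1)^2$. Their proper induced subcomplexes are shellable, and so have both properties. The obstructions themselves are sequentially Cohen--Macaulay by Theorem~\ref{scm}. The complex $\Gamma$ is partitionable by Proposition~\ref{partition}. To partition the complex $\Gamma'$ of (\ref{lift}), add $c$ to every set in a partition of $\Gamma$, and take the intervals of a shelling of the $d$-skeleton of the simplex on $W$ for the other faces.
\end{proof}

We end with the algebraic form of these results in dimension five.

\begin{cor}\label{ideals}
For arbitrarily large $r$ there is a square-free monomial ideal $I$ in $r$ variables, generated in degrees at least $r-6$, such that
\begin{itemize}
\item[\rm(a)] $I$ is componentwise linear over all fields;
\item[\rm(b)] $I$ does not have linear quotients;
\item[\rm(c)] every proper ideal obtained from $I$ by setting one or more variables equal to $1$ has linear quotients.
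\end{itemize}
\end{cor}

\begin{proof}
Let $\Gamma$ be a five-dimensional complex as in Corollary~\ref{three}, with vertex set $W$, and let $I=(\xb_{W\sm F}\colon F\in\Gamma)$. Setting $x_v=1$ for all $v\notin U$ gives the corresponding ideal of $\Gamma_U$. This ideal has linear quotients if and only if $\Gamma_U$ is shellable, and it is componentwise linear if and only if $\Gamma_U$ is sequentially Cohen--Macaulay \cite[Section~8.2]{HH}.
\end{proof}

\end{document}
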